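\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}
\title[Semilinear fractional equations and Riesz gases]{Uniform optimal regularity for semilinear fractional equations and the zero temperature limit of Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interior $C^{1+s}$ estimate for the equation $(-\Delta)^sh=\beta(h+V)$, $s\in(0,1)$, with a constant independent of the convex nonincreasing function $\beta$. The exponent is optimal. We then find the sharp rates at which the thermal equilibrium measure of a super-Coulombic Riesz gas and its potential converge as the temperature tends to zero, with no assumption on the support of the limit. For the Coulomb interaction and a smooth support, sharp estimates are due to Armstrong and Serfaty.
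\end{abstract}
\maketitle

\section{Introduction and main results}
This paper is concerned with the equation
\begin{equation}\label{eq:main}
(-\Delta)^sh=\beta(h+V),
\end{equation}
where $s\in(0,1)$ and $\beta$ is convex and nonincreasing. When $\beta$ is steep, \eqref{eq:main} approximates the obstacle problem with obstacle $-V$. We show that the optimal regularity of that problem holds uniformly in $\beta$. For $\beta(t)=e^{-t/\ep}$, which describes a Riesz gas at temperature $\ep$, we also determine the exact speed of the approximation.

For the Laplacian, $C^{1,1}$ estimates that are uniform in a penalization go back to Brezis and Kinderlehrer \cite{BK}, and general monotone nonlinearities were treated by Shahgholian \cite{Sha}. The zero temperature limit was studied by Berman \cite{Ber} on compact manifolds and by Armstrong and Serfaty \cite{AS22} for Coulomb gases. Assuming that the limit is nondegenerate and that its support has a $C^{1,1}$ boundary, they proved that the potentials converge at the rate $\ep$ and their gradients at the rate $\ep^{1/2}$, and they described the density on both sides of a boundary layer of width $\ep^{1/2}$. These estimates are an ingredient of the local laws in \cite{AS21}.

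For the fractional obstacle problem, the optimal $C^{1+s}$ regularity was proved by Athanasopoulos and Caffarelli \cite{AC} when $s=1/2$ and, after the almost optimal result of Silvestre \cite{Sil}, by Caffarelli, Salsa, and Silvestre \cite{CSS} for all $s$. See \cite{FRS,RTW} for general kernels. Much less is known about its approximations. Jain \cite{Jain} obtained the sharp uniform estimate when $s=1/2$, for penalizations that vanish on a half-line. Basic properties and upper bounds for the thermal equilibrium measure of a Riesz gas can be found in \cite{GP,Ser}, and the one-dimensional logarithmic gas in a quadratic potential was solved explicitly in \cite{ABG}. To our knowledge, the estimates of \cite{AS22} had no counterpart for $s<1$. The local laws of Peilen and Serfaty \cite{PS}, for instance, are formulated with the zero temperature measure.

Our first result is the following. We write $\jb x=(1+|x|^2)^{1/2}$ and $\|h\|_{L^1_s}=\int_{\bR^n}|h|\jb x^{-n-2s}\,dx$.

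\begin{theorem}\label{thm1}
Let $n\ge1$, $s\in(0,1)$, $V\in C^{1,1}(B_1)$, and let $\beta:\bR\to\bR$ be convex and nonincreasing. Suppose $h\in C(\overline{B_1})\cap L^1_s$ is a distributional solution of \eqref{eq:main} in $B_1$. Then
\begin{equation}\label{eq:thm1}
\|h\|_{C^{1+s}(B_{1/2})}+\|\beta(h+V)\|_{C^{1-s}(B_{1/2})}\le C\big(\|h\|_{L_\infty(B_1)}+\|h\|_{L^1_s}+\|D^2V\|_{L_\infty(B_1)}\big),
\end{equation}
where $C$ depends only on $n$ and $s$.
\end{theorem}

This goes beyond \cite{Jain} in two respects: every order $s$ is allowed, and so is every convex nonincreasing $\beta$. The exponent $1+s$ cannot be raised, because it is optimal for the obstacle problem.

We now turn to Riesz gases. Let $g$ be the fundamental solution of $(-\Delta)^s$ in $\bR^n$. It is a multiple of $|x|^{2s-n}$, except that $g=-\pi^{-1}\log|x|$ when $n=2s=1$. We assume that
\begin{equation}\label{eq:V}
V\in C^3(\bR^n),\qquad \frac{V(x)}{\log|x|+|g(x)|}\to\infty\quad\text{as }|x|\to\infty.
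\end{equation}
For $\ep\ge0$, let $\mu_\ep$ be the unique minimizer among probability measures of
\[
\frac12\iint g(x-y)\,d\mu(x)\,d\mu(y)+\int V\,d\mu+\ep\int\mu\log\mu\,dx,
\]
and let $h_\ep=g*\mu_\ep$. The measure $\mu_0$ is the equilibrium measure, and it has compact support. For $\ep>0$, $\mu_\ep$ is the thermal equilibrium measure. The potentials $h_\ep$ are continuous, and for suitable constants $c_\ep$ the functions $u_\ep=h_\ep+V-c_\ep$ satisfy
\begin{equation}\label{eq:EL}
\mu_\ep=e^{-u_\ep/\ep}\quad(\ep>0),\qquad u_0\ge0,\qquad u_0=0\ \text{ on }\operatorname{supp}\mu_0.
\end{equation}
See \cite[Chapter 2]{Ser}. We set $\Sigma=\{u_0=0\}$.

We shall use the following result of Figalli, Ros-Oton, and Serra \cite{FRS}, in the local form given by Ros-Oton, Torres-Latorre, and Weidner \cite[Corollaries 1.3 and 1.4]{RTW}. One has $h_0\in C^{1+s}_{\rm loc}$, and there are $\gamma\in(0,\min\{s,1-s\})$ and $C$ such that for every $z\in\partial\Sigma$,
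\begin{equation}\label{eq:exp}
\big|u_0(z+x)-a(z)(x\cdot e(z))_+^{1+s}\big|\le C|x|^{1+s+\gamma}\quad\text{for }|x|\le1,
\end{equation}
with some $a(z)\ge0$ and some unit vector $e(z)$. If $a(z)>0$, the point $z$ is called regular, and $\partial\Sigma$ is a $C^{1,\gamma}$ graph near it.

\begin{theorem}\label{thm2}
Let $n\ge1$ and $s\in(0,1)$. Assume \eqref{eq:V}, and let $B$ be an open ball containing $\Sigma$. Then for $0<\ep\le\ep_0$ we have $\|\mu_\ep\|_{C^{1-s}(B)}\le C$ and
\begin{align}
\|\mu_\ep-\mu_0\|_{L_\infty(\bR^n)}&\le C\ep^{\frac{1-s}{1+s}},\label{eq:r1}\\
\|D(h_\ep-h_0)\|_{L_\infty(B)}&\le C\ep^{\frac{s}{1+s}},\label{eq:r2}\\
\|h_\ep-h_0\|_{L_\infty(\bR^n)}&\le C\ep\log(1/\ep),\label{eq:r3}
\end{align}
where $C$ and $\ep_0$ depend only on $n$, $s$, $V$, and $B$. If $\partial\Sigma$ has at least one regular point, then each of \eqref{eq:r1}--\eqref{eq:r3} has a lower bound of the same order.
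\end{theorem}

In contrast with \cite{AS22}, nothing is assumed about $\Sigma$: the free boundary may be singular and $\mu_0$ may degenerate. Note also that the logarithm in \eqref{eq:r3}, which is absent in the Coulomb case, cannot be removed.

The proof relies on a description of the boundary layer which remains valid when $a(z)$ is as small as a power of $\ep$. With $b=\Gamma(2+s)/\Gamma(2-s)$, consider
\begin{equation}\label{eq:W}
(-\Delta)^sW=M-b\,t_-^{1-s}\quad\text{in }\bR,\qquad M(t):=\exp\big(-t_+^{1+s}-W(t)\big).
\end{equation}

\begin{theorem}\label{thm3}
Equation \eqref{eq:W} has exactly one continuous solution of at most logarithmic growth. Under the assumption \eqref{eq:V}, there are $\delta,\ep_0>0$ such that if $0<\ep\le\ep_0$, $z\in\partial\Sigma$, and $a(z)\ge\ep^\delta$, then with $\ell_z=(\ep/a(z))^{1/(1+s)}$,
\[
\Big|\log\frac{\mu_\ep(z+\ell_zy)}{a(z)\ell_z^{1-s}M(y\cdot e(z))}\Big|\le\ep^\delta\quad\text{for }|y|\le\ep^{-\delta}.
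\]
When $s=1/2$, we have $M(t)=2k\pi^{-1}\big(\Ai^2(kt)+\Bi^2(kt)\big)^{-1}$ with $k=(3/4)^{2/3}$.
\end{theorem}

An edge density of this Airy type appears in the work of Allez and Dumaz \cite{AD} on Gaussian ensembles at high temperature.

Under nondegeneracy assumptions like those in \cite{AS22}, we obtain pointwise bounds in the whole space. Let
\[
\ell=\ep^{1/(1+s)},\qquad d(x)=\min\{1,\dist(x,\partial\Sigma)\},\qquad d_\ep=d+\ell.
\]

\begin{theorem}\label{thm4}
In addition to \eqref{eq:V}, assume that $V\in C^4$, that all points of $\partial\Sigma$ are regular, and that $\mu_0>0$ in the interior of $\Sigma$. Then for small $\ep>0$,
\begin{equation}\label{eq:thm4}
C^{-1}\le\frac{\mu_\ep}{d_\ep^{1-s}e^{-u_0/\ep}}\le C,\qquad|\mu_\ep-\mu_0|\le C\ep\,d_\ep^{-2s}\quad\text{in }\bR^n,
\end{equation}
where $C$ depends only on $n$, $s$, and $V$.
\end{theorem}

\begin{remark}
Convexity cannot be dropped from Theorem \ref{thm1}. Let $n=1$, let $\mu\in C_0^\infty(-2,2)$ be nonincreasing on $[-3/2,3/2]$ with $|\mu|\le1$, and put $h=g*\mu$. If $V$ is linear with a large positive slope, then $h+V$ is increasing, and \eqref{eq:main} holds in $B_1$ with a nonincreasing $\beta$. The right-hand side of \eqref{eq:thm1} is bounded, while $\mu$ can be arbitrarily steep.
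\end{remark}

\begin{remark}
We do not prove an analogue of the expansion of $\mu_\ep$ to all orders in $\ep$ given in \cite{AS22}, and we do not track the constants as $s\to1$.
\end{remark}

Theorem \ref{thm1} is proved by a perturbation argument, without monotonicity formulas or blow-ups. As in \cite{Sil}, we regard $\mu=(-\Delta)^sh$ as a subsolution of an equation for $(-\Delta)^{1-s}$. If the superlevel sets of $\mu$ were convex, $(x\cdot e)_+^{1-s}$ would be a barrier. We show that at each scale they are convex up to an error which is summable over dyadic scales. Related statements for the contact set were used in \cite{AC,Sil,CSS}. We then double the variables as in \cite{IL} and absorb the error into a lower-order correction of the modulus $t^{1-s}$, a device familiar from \cite{KNV}. Together with a comparison of potentials in the manner of \cite{AS22}, this gives \eqref{eq:r1} and \eqref{eq:r2} up to logarithms. To remove them, we show that near each point either $u_0$ is very flat or Theorem \ref{thm3} applies.

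Section \ref{sec2} collects notation and auxiliary lemmas. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm3} in Section \ref{sec4}. Section \ref{sec5} contains the proofs of Theorems \ref{thm2} and \ref{thm4}.

\section{Preliminaries}\label{sec2}
Throughout the paper:
\begin{itemize}
\item $\sigma=1-s$, and $t_\pm=\max\{\pm t,0\}$;
\item $L=(-\Delta)^s$, with kernel $K(y)=c_{n,s}|y|^{-n-2s}$;
\item $\cD_yf(x)=f(x+y)+f(x-y)-2f(x)$, so that $Lf=-\frac12\int\cD_yf\,K(y)\,dy$;
\item $[f]_{\alpha;E}$ is the $C^\alpha$ seminorm of $f$ on $E$.
\end{itemize}
We freely use the comparison principle, the solvability of the Dirichlet problem, and the interior Schauder estimates for $L$; see \cite{FR}. On functions of $x\cdot e$, $L$ acts as the one-dimensional operator. In one dimension, for $0<p<2s$,
\begin{equation}\label{eq:power}
Lt_+^p=\pi^{-1}\Gamma(1+p)\Gamma(2s-p)\sin\big(\pi(s-p)\big)\,t^{p-2s}\quad\text{for }t>0,
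\end{equation}
and $Lt_+^s=-\frac{\Gamma(1+s)}{\Gamma(1-s)}|t|^{-s}$ for $t<0$.

The first lemma is a special case of the absorption lemma in \cite{Sim}.

\begin{lemma}\label{lem:abs}
Let $0<\rho'<\rho\le1$, $k>0$, and $\theta\in(0,1/2)$. Let $S(E)$ denote either $\sup_E|f|$ or $[f]_{s;E}$, and assume $S(B_\rho)<\infty$. There is $\delta=\delta(n,k,\theta)>0$ such that if
\[
r^kS(B_{\theta r}(x))\le\delta r^kS(B_r(x))+N\quad\text{whenever }B_r(x)\subset B_\rho,
\]
then $S(B_{\rho'})\le C(n,k,\theta,\rho,\rho')N$.
\end{lemma}

\begin{lemma}\label{lem:touch}
Let $v\in C(\bR^n)\cap C^{1+s}(B_r(x_0))$ satisfy $|v(x)-v(x_0)|\le N(1+|x-x_0|/r)^s$ in $\bR^n$. Then there are $x_*,x^*\in B_r(x_0)$ such that
\[
v(x_*)\le v(x_0)\le v(x^*),\qquad Lv(x_*)\le CNr^{-2s},\qquad Lv(x^*)\ge-CNr^{-2s}.
\]
\end{lemma}
\begin{proof}
Let $\xi=C_0(\jb x^s-1)$, with $C_0$ so large that $\xi>(1+|x|)^s$ for $|x|\ge1$. The function $L\xi$ is bounded. Take for $x_*$ a global minimum point of $v+N\xi((\cdot-x_0)/r)$, and for $x^*$ a global maximum point of $v-N\xi((\cdot-x_0)/r)$.
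\end{proof}

If $|\nu|\le\jb x^{-n-2}$ and $\int\nu=0$, then writing $g*\nu(x)=\int(g(x-y)-g(x))\nu(y)\,dy$ for large $|x|$, we get
\begin{equation}\label{eq:decay}
|g*\nu|\le C\jb x^{2s-n-1}.
\end{equation}
The next lemma is a form of the classical domination principle, valid also when $n\le2s$.

\begin{lemma}\label{lem:dom}
Let $H=g*\nu+\phi$, where $|\nu|\le C\jb x^{-n-2}$, $\int\nu=0$, and $\phi\in C_0^\infty$. If $LH\le0$ a.e.\ outside a nonempty set $E$, then $\sup_{\bR^n}H=\sup_EH$.
\end{lemma}
\begin{proof}
Let $\mathcal B(f_1,f_2)=\frac12\iint(f_1(x)-f_1(y))(f_2(x)-f_2(y))K(x-y)\,dx\,dy$. Since $\nu\in L_2$ and $\hat\nu(\xi)=O(|\xi|)$, we have $\mathcal B(H,H)<\infty$. Put $m=\sup_EH$ and $\psi=(H-m)_+-(-m)_+$. Then $\mathcal B(\psi,\psi)\le\mathcal B(H,\psi)\le\mathcal B(H,H)$ and $|\psi|\le|H|$. By \eqref{eq:decay}, the products of $\psi$ with standard cutoff functions at scale $R$ converge to $\psi$ in the seminorm of $\mathcal B$ as $R\to\infty$. Thus $\psi$ is an admissible test function. As $LH\in L_1$ has zero integral,
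\[
\mathcal B(\psi,\psi)\le\mathcal B(H,\psi)=\int\psi\,LH=\int(H-m)_+LH\le0.
\]
Hence $(H-m)_+$ is constant, and it vanishes on $E$.
\end{proof}

When $[Df]_{s;\bR^n}<\infty$, $Lf$ makes sense up to an additive constant. We write $Lf\equiv m$ if
\[
m(x)-m(x')=\frac12\int\big(\cD_yf(x')-\cD_yf(x)\big)K(y)\,dy\quad\text{for all }x,x'.
\]
Integrating the formulas for $Lt_+^s$ gives $L(x\cdot e)_+^{1+s}\equiv b\,(x\cdot e)_-^\sigma$.

\begin{lemma}\label{lem:flat}
Suppose $[Df]_{s;\bR^n}\le N$, $Lf\equiv m$, and $|f-A|\le F$ in $B_{2\rho}(x_0)$ for an affine function $A$. Then, with $C=C(n,s,N)$,
\[
|m(x)-m(x')|\le CF^{\sigma/(1+s)}+C|x-x'|\rho^{-s}\quad\text{for }x,x'\in B_\rho(x_0).
\]
\end{lemma}
\begin{proof}
For $|y|\le\rho$, both second differences are bounded by $C\min\{|y|^{1+s},F\}$. For $|y|>\rho$, their difference is bounded by $C|x-x'||y|^s$. Integrate against $K$.
\end{proof}

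We end this section with some facts about $\mu_0$. The results quoted from \cite{RTW} are stated for bounded solutions of the obstacle problem in a ball, with an obstacle of class $C^\alpha$, $\alpha>1+2s$. If $n\le2s$, then $h_0$ is unbounded. In that case we multiply it by a cutoff function equal to $1$ on a large ball. This adds a smooth term to $Lh_0$ in a smaller ball, which we absorb into the obstacle by solving a Dirichlet problem. Since $\mu_0$ has compact support, in all cases
\[
[Dh_0]_{s;\bR^n}+\|\mu_0\|_{C^\sigma(\bR^n)}\le C.
\]
By \eqref{eq:exp}, $a(z)\le C$. Since $Dh_0$ is $s$-harmonic outside $\Sigma$ and $u_0=0$ in $\Sigma$,
\begin{equation}\label{eq:D2}
|D^2u_0|\le Cd^{-\sigma}\quad\text{on bounded subsets of }\bR^n\setminus\partial\Sigma.
\end{equation}

\begin{lemma}\label{lem:mu0}
After decreasing $\gamma$, we have for all $z\in\partial\Sigma$,
\begin{equation}\label{eq:expmu}
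\big|\mu_0(z+x)-b\,a(z)(x\cdot e(z))_-^\sigma\big|\le C|x|^{\sigma+\gamma}\quad\text{for }|x|\le1.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $|x|$ is small. By \eqref{eq:exp}, the function $f=h_0(z+\cdot)-a(z)(\,\cdot\,\cdot e(z))_+^{1+s}$ is within $C\rho^{1+s+\gamma}$ of an affine function in $B_{2\rho}$ for $\rho\le1/2$. Since $\mu_0(z)=0$, Lemma \ref{lem:flat} bounds the left-hand side of \eqref{eq:expmu} by $C\rho^{\sigma+\sigma\gamma/(1+s)}+C|x|\rho^{-s}$ for $\rho>|x|$. Take $\rho=|x|^{1-\theta}$ with $\theta>0$ small.
\end{proof}

\section{Estimates independent of the nonlinearity}\label{sec3}
In this section $c$ and $C$ depend only on $n$ and $s$. We write $u=h+V$ and $\mu=\beta(u)$, and denote by $N$ the sum of the three norms on the right-hand side of \eqref{eq:thm1}. Until the proof of the theorem, we assume that $\beta$ is smooth, that $h$ and $V$ are smooth in $\overline{B_1}$, and that $N\le1$. Using a smooth radial cutoff, we split $K=K_1+K_2$, where $K_1,K_2\ge0$, $K_1$ is supported in $B_{1/2}$, and $K_2=0$ in $B_{1/4}$.

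\subsection{Semiconvexity and level sets}
For the obstacle problem, local semiconvexity was proved in \cite{RTW} by the Bernstein technique. We use instead a lower bound at a maximum point, in the spirit of \cite{CV}.

\begin{lemma}\label{lem:semi}
Let $e$ be a unit vector and $v=-D_{ee}h$. For every $\delta>0$,
\[
\sup_{B_{1/4}}v_+\le\delta\sup_{B_1}v_++C(n,s,\delta).
\]
\end{lemma}
\begin{proof}
We may assume $\sup_{B_{1/4}}v>1$. Let $G=\sup_{B_1}v$, and let $0\le\psi\le1$ be smooth with $\psi=0$ in $B_{1/4}$ and $\psi=1$ outside $B_{1/2}$. The maximum of $v-G\psi$ over $\overline{B_1}$ is attained at some $\bar x\in B_{1/2}$, and $v(\bar x)\ge\sup_{B_{1/4}}v>1$. Hence $D_{ee}u(\bar x)<0$, and
\[
D_{ee}Lh=\beta'(u)D_{ee}u+\beta''(u)(D_eu)^2\ge0\quad\text{at }\bar x.
\]
This means that
\[
{\rm p.v.}\int\big(v(\bar x)-v(\bar x+y)\big)K_1\,dy+v(\bar x)\int K_2\,dy+\int h(\bar x+y)D_{ee}K_2\,dy\le0.
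\]
The second term is positive and the third is bounded. Thus the function
\[
F(y)=(v-G\psi)(\bar x)-(v-G\psi)(\bar x+y),
\]
which is nonnegative in $B_{1/2}$, satisfies $\int FK_1\le C(1+G)$. Let $\varphi_\rho$ be a standard mollifier supported in $B_\rho$, $\rho\le1/4$. Then $\varphi_\rho\le C\rho^{2s}K_1$, and $|\varphi_\rho*v(\bar x)|\le C\rho^{-2}$ by integration by parts. Therefore
\[
v(\bar x)-C\rho^{-2}-CG\rho\le\int F\varphi_\rho\le C\rho^{2s}(1+G).
\]
It remains to take $\rho$ small.
\end{proof}

In the next two statements we assume in addition that $D^2h\ge-I$ in $B_1$, and we set $S=1+[Dh]_{s;B_1}$.

\begin{lemma}\label{lem:level}
For $y\in B_{1/4}$ and $0<R\le1/4$, there is a unit vector $e$ such that
\[
\mu\le\mu(y)+CSR^{2\sigma/(1+s)}\quad\text{in }B_R(y)\cap\{(x-y)\cdot e\le0\}.
\]
\end{lemma}
\begin{proof}
Let $\rho=R^{2/(1+s)}$, $\theta=\int_{|z|>\rho}K\,dz=C\rho^{-2s}$, and
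\[
T(x)=\theta V(x)+\int_{|z|>\rho}h(x+z)K(z)\,dz.
\]
In $B_{1/2}$, the part of $Lh$ coming from $|z|\le\rho$ is bounded by $CS\rho^\sigma$, so that $|\mu-\theta u+T|\le CS\rho^\sigma$. Using $D^2h\ge-I$ for the part with $K_1$, and differentiating the kernel in the part with $K_2$, we find $D^2T\ge-C\rho^{-2s}I$ in $B_{1/2}$. Thus $\Phi=T+C\rho^{-2s}|x-y|^2$ is convex there. As $R^2\rho^{-2s}=\rho^\sigma$,
\begin{equation}\label{eq:Phi}
|\mu-\theta u+\Phi|\le CS\rho^\sigma\quad\text{in }B_R(y).
\end{equation}
Choose $e$ with $D\Phi(y)=-|D\Phi(y)|e$, and let $x$ be in the half ball. Then $\Phi(x)\ge\Phi(y)$. If $u(x)\ge u(y)$, then $\mu(x)\le\mu(y)$ because $\beta$ is nonincreasing. If $u(x)<u(y)$, then $\mu(x)\le\mu(y)+CS\rho^\sigma$ by \eqref{eq:Phi}.
\end{proof}

\subsection{The main estimate}
\begin{proposition}\label{prop:main}
For every $\delta\in(0,1)$, we have $[Dh]_{s;B_{1/32}}\le C\delta S+C(n,s,\delta)$.
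\end{proposition}
\begin{proof}
{\em Step 1.} Let $Q=1+\|\mu\|_{L_\infty(B_{3/4})}$ and $\tilde\mu=\chi\mu$, where $\chi\in C_0^\infty(B_{3/4})$, $0\le\chi\le1$, and $\chi=1$ in $B_{1/2}$. We claim that for $x\in B_{1/4}$,
\begin{equation}\label{eq:sub}
\Delta\mu(x)<0\quad\Longrightarrow\quad(-\Delta)^\sigma\tilde\mu(x)\le CQ.
\end{equation}
Indeed, $h-g*\tilde\mu$ is $s$-harmonic in $B_{1/2}$, so its Hessian is bounded by $CQ$ in $B_{1/4}$. Hence
\[
(-\Delta)^\sigma\tilde\mu=-\Delta(g*\tilde\mu)\le-\Delta u+CQ\quad\text{in }B_{1/4}.
\]
Since $\Delta\mu=\beta'(u)\Delta u+\beta''(u)|Du|^2$, the inequality $\Delta\mu(x)<0$ forces $\Delta u(x)>0$. This proves \eqref{eq:sub}.

Let $\kappa=\sigma^2/8$. Define $\omega(t)=t^\sigma-t^{\sigma+\kappa}$ from $t=0$ up to the maximum point of this function, and continue $\omega$ as a constant beyond that point. Set $\omega=0$ for $t<0$. By \eqref{eq:power} with $\sigma$ in place of $s$,
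\begin{equation}\label{eq:omega}
(-\Delta)^\sigma\omega(t)\ge ct^{\kappa-\sigma},\qquad\omega''(t)\le-ct^{\sigma-2}\quad\text{for small }t>0.
\end{equation}
Here the modification of $\omega$ at large $t$ contributes only a bounded term.

{\em Step 2.} Fix $x_0\in B_{1/16}$. Let $0\le\xi\le2$ be smooth, with $\xi(0)=0$ and $\xi=2$ outside $B_{1/16}$. Put $P=\delta S+N_0Q$, where $N_0=N_0(n,s,\delta)$ is large, and
\[
\Theta=\sup_{x,y\in\bR^n}\big(\tilde\mu(x)-\tilde\mu(y)-P\omega(|x-y|)-Q\xi(x-x_0)\big).
\]
We show that $\Theta\le0$. Otherwise the supremum is attained at a pair $(\bar x,\bar y)$ with $\bar x\in B_{1/8}$ and $r=|\bar x-\bar y|>0$. Since $\omega(r)\le2/N_0$, we can make $r$ as small as we wish in terms of $n$, $s$, and $\delta$.

Let $R=r^{1-2\kappa/\sigma}$, so that $4r\le R\le1/4$. By the choice of $\kappa$, $R^{2\sigma/(1+s)}\le r^{\sigma+2\kappa}$. Lemma \ref{lem:level} gives a unit vector $e$ such that $\mu\le\mu(\bar y)+\lambda$ in $B_R(\bar y)\cap\{(x-\bar y)\cdot e\le0\}$, where
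\[
\lambda=C\delta^{-1}Pr^{\sigma+2\kappa}.
\]
Define
\[
\psi(x)=\mu(\bar y)+\lambda+\Theta+P\omega\big((x-\bar y)\cdot e\big)+Q\xi(x-x_0).
\]
In the definition of $\Theta$, take for $y$ first the point of the half ball nearest to $x$, and then $\bar y$. We obtain
\begin{equation}\label{eq:psi}
\tilde\mu\le\psi\ \text{ in }B_R(\bar y),\qquad\tilde\mu\le\psi+P|x-\bar y|^\sigma\ \text{ in }\bR^n.
\end{equation}
Moreover, with $\bar t=(\bar x-\bar y)\cdot e\le r$,
\[
0\le\psi(\bar x)-\tilde\mu(\bar x)=\lambda+P\omega(\bar t)-P\omega(r)\le\lambda.
\]
For small $r$, the first inequality implies $\bar t\ge r/2$.

Let $\psi_1=\psi+\lambda\xi((x-\bar x)/r)$. The minimum of $\psi_1-\tilde\mu$ over $B_R(\bar y)$ lies in $[0,\lambda]$ and is attained at some $x_1\in B_{r/16}(\bar x)$. In particular $x_1\in B_{1/4}$ and $r/4\le(x_1-\bar y)\cdot e\le2r$. By \eqref{eq:omega} and $Q\le P$,
\[
\Delta\mu(x_1)\le\Delta\psi_1(x_1)\le-cPr^{\sigma-2}+CQ+C\lambda r^{-2}<0.
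\]
Hence $(-\Delta)^\sigma\tilde\mu(x_1)\le CP$ by \eqref{eq:sub}. On the other hand, the minimality of $x_1$ and \eqref{eq:psi} give
\[
(-\Delta)^\sigma(\psi_1-\tilde\mu)(x_1)\le C\int_{|x-\bar y|>R}\frac{\lambda+P|x-\bar y|^\sigma}{|x-\bar y|^{n+2\sigma}}\,dx\le C\lambda r^{-2\sigma}+CPR^{-\sigma}.
\]
Using \eqref{eq:omega} and $R^{-\sigma}=r^{2\kappa-\sigma}$, we conclude that
\[
CP\ge(-\Delta)^\sigma\tilde\mu(x_1)\ge cPr^{\kappa-\sigma}-CQ-C\lambda r^{-2\sigma}-CPr^{2\kappa-\sigma}.
\]
Dividing by $Pr^{\kappa-\sigma}$ gives $c\le C\delta^{-1}r^\kappa$, which is false for large $N_0$. Thus $\Theta\le0$.

{\em Step 3.} Taking $x=x_0$ in the definition of $\Theta$, we get $[\mu]_{\sigma;B_{1/16}}\le P$. By the Schauder estimate,
\[
[Dh]_{s;B_{1/32}}\le C\delta S+CN_0Q.
\]
Splitting the integral defining $Lh$ at $|z|=\rho\le1/4$ gives $Q\le C\rho^\sigma S+C\rho^{-2s}$. We finish by choosing $\rho$ with $N_0\rho^\sigma\le\delta$.
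\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We first reduce to smooth data. Let $\beta_j$ and $V_j$ be mollifications of $\beta$ and $V$, and let $\zeta=((15/16)^2-|x|^2)_+^s$, so that $L\zeta$ is a positive constant in $B_{15/16}$. For suitable $\eta_j\to0$, the functions $h+\eta_j\zeta$ and $h-\eta_j\zeta$ are a supersolution and a subsolution of $Lh_j=\beta_j(h_j+V_j)$ in $B_{15/16}$. Monotone iteration gives a solution $h_j$ between them. It is smooth in $B_{15/16}$, and $h_j\to h$ uniformly. So we may assume that $\beta$ is smooth and that $V$ and $h$ are smooth in $B_{15/16}$.

For $B_r(x_0)\subset B_{7/8}$, the functions $h(x_0+r\,\cdot)/(CN)$ and $V(x_0+r\,\cdot)/(CN)$ satisfy the standing assumptions of this section, with another convex nonincreasing nonlinearity. Lemma \ref{lem:semi} and Lemma \ref{lem:abs} with $k=2$ give $D^2h\ge-CNI$ in $B_{3/4}$. We may therefore apply Proposition \ref{prop:main} in the same way to all $B_r(x_0)\subset B_{3/4}$. Lemma \ref{lem:abs} with $k=1+s$ gives $[Dh]_{s;B_{5/8}}\le CN$. This bounds $\|h\|_{C^{1+s}(B_{5/8})}$, and hence also $\|Lh\|_{C^\sigma(B_{1/2})}$. \qed

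\section{The boundary layer}\label{sec4}
From now on $V$ satisfies \eqref{eq:V}, constants may depend on $V$, and $\ep>0$ is small. By \eqref{eq:V} and \eqref{eq:EL}, $\mu_\ep$ and $e^{-u_0/2}$ are bounded and decay faster than any power of $|x|$. We set
\[
w=u_\ep-u_0,\qquad\Lambda=\log(1/\ep).
\]
The function $w$ differs from $h_\ep-h_0$ by a constant. It belongs to $C^{1+s}_{\rm loc}$ and satisfies $Lw=\mu_\ep-\mu_0$.

\subsection{Comparison of the potentials}
The Coulomb version of the next result is in \cite[Section 3]{AS22}.

\begin{proposition}\label{prop:pot}
We have $-C\ep\le w\le C\ep\Lambda$ and $\mu_\ep\le Ce^{-u_0/\ep}$ in $\bR^n$. Moreover, \eqref{eq:r3} holds.
\end{proposition}
\begin{proof}
On the nonempty set $\{\mu_0>\mu_\ep\}$ we have $u_0=0$, and so $-w=\ep\log\mu_\ep\le C\ep$. By Lemma \ref{lem:dom} with $H=h_0-h_\ep$, the bound $-w\le C\ep$ holds everywhere. The estimate of $\mu_\ep$ follows from \eqref{eq:EL}.

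Let $E=\{\mu_\ep\ge\ep^2\}$. Outside $E$, $\mu_\ep\le\ep\sqrt{\mu_\ep}\le C\ep e^{-u_0/2}$. Thus the probability density $\bar\mu=\mu_\ep1_E/\int_E\mu_\ep$ satisfies $|\bar\mu-\mu_\ep|\le C\ep e^{-u_0/2}$, and $|g*\bar\mu-h_\ep|\le C\ep$ by \eqref{eq:decay}. On $E$ we have $w\le u_\ep\le2\ep\Lambda$. Lemma \ref{lem:dom} with $H=g*(\bar\mu-\mu_0)$ gives $w\le2\ep\Lambda+C\ep$ everywhere. Finally, $h_\ep-h_0$ vanishes at infinity, so $|h_\ep-h_0|\le\osc_{\bR^n}w$.
\end{proof}

\subsection{The one-dimensional profile}
\begin{lemma}\label{lem:W}
Equation \eqref{eq:W} has a solution $W\in C^{1+s}_{\rm loc}(\bR)$ with
\begin{equation}\label{eq:Wb}
|W+\sigma\log\jb t|\le C,\qquad|M-b\,t_-^\sigma|\le C.
\end{equation}
In particular, $M\ge c>0$ on $(-\infty,0]$.
\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ be smooth, with $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge0$. Then $L\chi\ge c\jb t^{-2s}$ for $t\ge0$, while $|L\log\jb t|\le C\jb t^{-2s}$. For large $C_1$, the functions $F_\pm=-\sigma\log\jb t\pm C_1\chi$ therefore satisfy
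\[
\pm LF_\pm\ge\jb t^{-2s}\ \text{ for }t\ge0,\qquad|LF_\pm|\le C_2\ \text{ in }\bR.
\]
Fix $T\ge1$ with $bT^\sigma\ge2C_2$. For large $C_3$, put $\underline W=F_--C_3$ and $\overline W=F_+(\cdot+T)+C_3$, so that $\underline W\le\overline W$.

The function $\underline W$ is a subsolution of \eqref{eq:W}, because $L\underline W\le0$ for $t\ge0$ and $C_2\le e^{C_3}\jb t^\sigma-b|t|^\sigma$ for $t\le0$. For $\overline W$, the right-hand side of \eqref{eq:W} is at most
\[
e^{-C_3}\jb{t+T}^\sigma e^{-t_+^{1+s}}-b\,t_-^\sigma.
\]
This is at most $-C_2$ for $t\le-T$, and at most $\jb{t+T}^{-2s}$ for $t\ge-T$. So $\overline W$ is a supersolution. Solve the equation in $(-j,j)$ with exterior data $\underline W$ and let $j\to\infty$. By interior estimates we obtain a solution between $\underline W$ and $\overline W$, which gives the first bound.

The second bound is now clear for $t\ge-1$. For $t<-1$, the first bound allows us to apply Lemma \ref{lem:touch} to $W$ at $t$, with $r=1$ and $N=C$. Since $M=e^{-W}$ on the negative axis,
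\[
M(t)\le M(t_*)\le b|t_*|^\sigma+C\le b|t|^\sigma+C.
\]
The point $t^*$ gives the lower bound in the same way.
\end{proof}

The profile is stable under perturbations of logarithmic size at infinity.

\begin{lemma}\label{lem:stab}
Let $Z\in C^{1+s}_{\rm loc}(\bR^n)$ satisfy $|Z(y)|\le N\log(R+|y|)$ in $\bR^n$ and
\begin{equation}\label{eq:Z}
LZ=M(y_1)\big(e^{-Z-p}-1\big)-q\quad\text{in }B_R,
\end{equation}
where $|p|,|q|\le R^{-3}$. If $R\ge R_0(n,s,N)$, then $|Z|\le R^{-s/5}$ in $B_{\sqrt R}$.
\end{lemma}
\begin{proof}
Let $\psi(t)$ be the average of $(t+\tau)_+^{s/2}$ against a smooth probability density supported in $1<\tau<2$. By \eqref{eq:power}, $L\psi\ge c\jb t^{-3s/2}$ for $t\ge0$. Also $|L\jb y^{s/2}|\le C\jb y^{-3s/2}$. Hence for small $c_0>0$, the function $\Psi_1=\psi(y_1)+c_0\jb y^{s/2}$ is comparable to $\jb y^{s/2}$, $L\Psi_1$ is bounded, and $L\Psi_1\ge c\jb y^{-3s/2}$ for $y_1\ge0$. Put $\Psi=\Psi_1(\cdot/\sqrt R)$. Then
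\[
|L\Psi|\le CR^{-s}\ \text{ in }\bR^n,\qquad L\Psi\ge cR^{-2}\ \text{ in }B_R\cap\{y_1\ge0\}.
\]

Let $m=\max|Z|/\Psi$ be attained at $\bar y$. Clearly $m\le C\log R$, and it suffices to prove that $m\le CR^{-s/4}\log R$. This is immediate if $|\bar y|\ge R$ or $|Z(\bar y)|\le2R^{-3}$. Otherwise $m\Psi$ touches $Z$ or $-Z$ from above at $\bar y\in B_R$, and in both cases \eqref{eq:Z} yields
\[
mL\Psi(\bar y)+M(\bar y_1)\big(1-e^{-|Z(\bar y)|/2}\big)\le R^{-3}.
\]
If $\bar y_1\ge0$, then $m\le C/R$. If $\bar y_1<0$, then $1-e^{-|Z(\bar y)|/2}\le CR^{-s}\log R$, and so $m\le C|Z(\bar y)|\le CR^{-s}\log R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
{\em Step 1.} If $W'$ is another solution of \eqref{eq:W} with logarithmic growth, then $Z=W'-W$ satisfies the assumptions of Lemma \ref{lem:stab} with $p=q=0$ for all large $R$. Hence $W'=W$.

{\em Step 2.} Let $\delta=s\gamma/150$, $R=\ep^{-\gamma/24}$, and $a=a(z)\ge\ep^\delta$. After a rotation, $e(z)=e_1$. Define
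\begin{gather*}
Z(y)=\frac{w(z+\ell_zy)}\ep+\log(a\ell_z^\sigma)-W(y_1),\\
p(y)=\frac{u_0(z+\ell_zy)}\ep-(y_1)_+^{1+s},\qquad q(y)=\frac{\mu_0(z+\ell_zy)}{a\ell_z^\sigma}-b\,(y_1)_-^\sigma.
\end{gather*}
By \eqref{eq:EL},
\begin{equation}\label{eq:muZ}
\mu_\ep(z+\ell_zy)=a\ell_z^\sigma M(y_1)e^{-Z-p}.
\end{equation}
Since $\ep\ell_z^{-2s}=a\ell_z^\sigma$, it follows that $Z$ solves \eqref{eq:Z}. By Proposition \ref{prop:pot} and \eqref{eq:Wb}, $|Z|\le N\log(R+|y|)$ with $N$ independent of $\ep$ and $z$. From $a\ge\ep^{\gamma/8}$ we get $\ell_z\le\ep^{3/8}$, $R\ell_z\le1$, and $\ell_z^\gamma/a\le R^{-6}$. Hence \eqref{eq:exp} and \eqref{eq:expmu} give
\[
|p|+|q|\le CR^2\ell_z^\gamma/a\le R^{-3}\quad\text{in }B_R.
\]
Lemma \ref{lem:stab} now shows that
\begin{equation}\label{eq:Zsmall}
|Z|+|p|+|q|\le\ep^\delta\quad\text{for }|y|\le\ep^{-\delta}.
\end{equation}
In view of \eqref{eq:muZ}, this proves the asserted estimate.

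{\em Step 3.} Let $s=1/2$ and $F(\zeta)=\Ai(\zeta)+i\Bi(\zeta)=2e^{\pi i/3}\Ai(e^{-2\pi i/3}\zeta)$. By standard properties of the Airy function \cite[Chapter 9]{NIST}, $F$ has no zeros in the closed upper half-plane, and $\log|F(\zeta)|=\frac23\operatorname{Re}\zeta^{3/2}+O(\log(2+|\zeta|))$ there. Thus
\[
2\log|F(k\zeta)|-\operatorname{Re}\zeta^{3/2}-\log(2k/\pi)
\]
is harmonic with logarithmic growth. Let $\widetilde W$ be its trace on $\bR$. Then $L\widetilde W$ is the outer normal derivative, and the Wronskian identity $\Ai\Bi'-\Ai'\Bi=1/\pi$ gives
\[
L\widetilde W=2k\operatorname{Im}\frac{F'(kt)}{F(kt)}-\frac32t_-^{1/2}=\frac{2k}{\pi|F(kt)|^2}-\frac32t_-^{1/2}=e^{-t_+^{3/2}-\widetilde W}-b\,t_-^{1/2}.
\]
By Step 1, $\widetilde W=W$. \qed

\section{Sharp convergence rates}\label{sec5}
\begin{proof}[Proof of Theorem \ref{thm2}]
We have already proved \eqref{eq:r3}. Together with Theorem \ref{thm1}, it shows that $h_\ep$ is bounded in $C^{1+s}$ and $\mu_\ep$ in $C^\sigma$ on every ball, uniformly in $\ep$. Outside $B$ we have $\mu_0=0$ and $\mu_\ep\le Ce^{-c/\ep}$. It therefore suffices to prove that for $x_0\in B$,
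\begin{equation}\label{eq:goal}
|\mu_\ep-\mu_0|(x_0)\le C\ell^\sigma,\qquad\osc_{B_\ell(x_0)}w\le C\ep.
\end{equation}
Indeed, \eqref{eq:r2} then follows from $|Dw(x_0)|\le C\ell^{-1}\osc_{B_\ell(x_0)}w+C\ell^s[Dw]_{s;B_\ell(x_0)}$.

Let $k$ be a large constant depending only on $s$, and put
\[
r=\Lambda^{3/(2s)}\ell,\qquad\rho=\Lambda^k\ell,\qquad\tau=\ep\Lambda r^{-2s}=\Lambda^{-2}\ell^\sigma.
\]

\textbf{Case 1:} $|u_0-A|\le\Lambda^{-k}\ep$ in $B_{2\rho}(x_0)$ for some affine function $A$. Since $\rho^2$ is much smaller than $\Lambda^{-k}\ep$, $h_0$ is within $2\Lambda^{-k}\ep$ of an affine function in this ball. By Lemma \ref{lem:flat},
\[
\osc_{B_{2r}(x_0)}\mu_0\le C\Lambda^{-k\sigma/(1+s)}\ell^\sigma+Cr\rho^{-s}\le\tau.
\]
We claim that $|\mu_\ep-\mu_0|(x)\le C\tau$ for every $x\in B_r(x_0)$.

Suppose first that $B_r(x)\subset\Sigma$, so that $\mu_\ep=e^{-w/\ep}$ in $B_r(x)$. Lemma \ref{lem:touch}, applied to $w$ at $x$ with $N=C\ep\Lambda$, gives
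\[
\mu_0(x^*)-C\tau\le\mu_\ep(x^*)\le\mu_\ep(x)\le\mu_\ep(x_*)\le\mu_0(x_*)+C\tau,
\]
and the claim follows.

If $B_r(x)\not\subset\Sigma$, then $\mu_0\le\tau$ in $B_{2r}(x_0)$, and we only need $\mu_\ep(x)\le C\tau$. By Proposition \ref{prop:pot}, this holds when $u_0(x)\ge\ep\Lambda$. Otherwise $A(x)\le2\ep\Lambda$. Since $A\ge-\ep$ in $B_{2r}(x)$, we then have $|A|\le5\ep\Lambda$ there. Let $\chi$ be a standard cutoff function supported in $B_{2r}(x)$ and equal to $1$ in $B_r(x)$. Then $|L(\chi A)|\le C\tau$, and $v=w+\chi A$ is within $\ep$ of $u_\ep$ in $B_r(x)$. Lemma \ref{lem:touch} applied to $v$ gives $x_*\in B_r(x)$ with $u_\ep(x_*)\le u_\ep(x)+2\ep$ and $Lw(x_*)\le C\tau$. Hence $\mu_\ep(x)\le e^2\mu_\ep(x_*)\le C\tau$, which proves the claim.

In particular, the first bound in \eqref{eq:goal} holds. Let $w_1$ solve $Lw_1=Lw$ in $B_{\Lambda\ell}(x_0)\subset B_r(x_0)$ with zero exterior data. Then $|w_1|\le C\tau(\Lambda\ell)^{2s}\le C\ep$. The function $w-w_1$ is $s$-harmonic in this ball and bounded by $C\ep\Lambda$ in $\bR^n$, so its gradient is at most $C\ep/\ell$ in $B_\ell(x_0)$. This gives the second bound.

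\textbf{Case 2:} there is no such $A$. If $d(x_0)\ge4\rho$, then \eqref{eq:D2} implies $\Lambda^{-k}\ep\le C\rho^2d(x_0)^{-\sigma}$. So in any event $d(x_0)+2\rho\le\Lambda^{k_1}\ell$ for a constant $k_1$. Let $z\in\partial\Sigma$ be nearest to $x_0$. Since $A=0$ is not admissible, \eqref{eq:exp} gives
\[
\Lambda^{-k}\ep\le\sup_{B_{2\rho}(x_0)}u_0\le\big(a(z)+C(\Lambda^{k_1}\ell)^\gamma\big)\Lambda^{k_1(1+s)}\ep.
\]
Hence $a=a(z)$ is bounded below by a negative power of $\Lambda$. In particular $a\ge\ep^\delta$, and \eqref{eq:Zsmall} holds at $z$. We use the notation of that estimate.

Write $x_0=z+\ell_zy$. As $\ell_z\ge c\ell$, we have $|y|\le C\Lambda^{k_1}$, and $B_\ell(x_0)$ corresponds to a ball of bounded radius about $y$. By \eqref{eq:Wb}, the oscillation of $W$ on intervals of bounded length is bounded. The second bound in \eqref{eq:goal} thus follows from \eqref{eq:Zsmall}. By \eqref{eq:muZ}, \eqref{eq:Zsmall}, and \eqref{eq:Wb},
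\[
\frac{|\mu_\ep-\mu_0|(x_0)}{a\ell_z^\sigma}\le|M(y_1)-b\,(y_1)_-^\sigma|+C\ep^\delta\big(1+M(y_1)\big)\le C.
\]
Since $a\ell_z^\sigma=a^{2s/(1+s)}\ell^\sigma\le C\ell^\sigma$, the proof of \eqref{eq:goal} is complete.

Finally, fix a regular point $z$. Theorem \ref{thm3} gives $\mu_\ep(z)-\mu_0(z)=\mu_\ep(z)\ge c\ell^\sigma$. By \eqref{eq:Zsmall} and \eqref{eq:Wb},
\[
w(z)-w(z+t\ell_ze(z))\ge\ep(\sigma\log t-C)\quad\text{for }1\le t\le\ep^{-\delta}.
\]
A large fixed $t$ gives the lower bound in \eqref{eq:r2}, and $t=\ep^{-\delta}$ gives the one in \eqref{eq:r3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{eq:exp}, $a(z)$ is the uniform limit of $\rho^{-1-s}\sup_{B_\rho(z)}u_0$ as $\rho\to0$. It is therefore continuous, and $a\ge c>0$ on $\partial\Sigma$. By \eqref{eq:exp} and \eqref{eq:expmu}, $\Sigma$ is the closure of a bounded $C^1$ open set with outer normal $e(z)$, and
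\begin{equation}\label{eq:nondeg}
cd^\sigma\le\mu_0\le Cd^\sigma\ \text{ in }\Sigma,\qquad u_0\ge cd^{1+s}\ \text{ outside }\Sigma.
\end{equation}
Moreover, $|B_R(x)\cap\{d\le t\}|\le CtR^{n-1}$ for $t<1$. Summing over dyadic annuli, we deduce that
\begin{equation}\label{eq:tail}
\int_{|y|>d(x)/8}\Big(1+\Big|\log\frac{d_\ep(x+y)}{d_\ep(x)}\Big|\Big)K(y)\,dy\le Cd(x)^{-2s}.
\end{equation}

{\em Step 1.} The first estimate in \eqref{eq:thm4} is equivalent to
\begin{equation}\label{eq:wlog}
|w/\ep+\sigma\log d_\ep|\le C.
\end{equation}
Where $d\le\Lambda\ell$, this follows from \eqref{eq:Wb} and from \eqref{eq:Zsmall} at the nearest boundary point. In the rest of $\Sigma$, $\mu_\ep$ is comparable to $\mu_0$ by \eqref{eq:r1} and \eqref{eq:nondeg}. So \eqref{eq:wlog} holds in $E=\Sigma\cup\{d\le\Lambda\ell\}$. Outside $E$ we have $u_0/\ep\ge c\Lambda^{1+s}$, and Proposition \ref{prop:pot} gives
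\[
0\le Lw/\ep=\mu_\ep/\ep\le C\jb x^{-n-2s}.
\]

By a Whitney partition of unity, there is a smooth $\phi$, supported in a fixed ball, with $|\phi+\sigma\log d_\ep|\le C$ and $|D^2\phi|\le Cd_\ep^{-2}$. By \eqref{eq:tail}, $|L\phi|\le Cd^{-2s}\jb x^{-n-2s}$. Let $0\le\chi\le1$ be smooth, supported in $E$, and equal to $1$ on $\Sigma$. Outside $E$,
\[
-L\chi(x)\ge\int_\Sigma K(x-y)\,dy\ge cd(x)^{-2s}\jb x^{-n-2s}.
\]
For a large constant $C_1$, Lemma \ref{lem:dom} therefore applies to both functions
\[
H=\pm\big((h_\ep-h_0)/\ep-\phi\big)+C_1\chi.
\]
It extends \eqref{eq:wlog} from $E$ to $\bR^n$.

{\em Step 2.} The second estimate in \eqref{eq:thm4} follows from \eqref{eq:r1} where $d\le\ell$. Outside $\Sigma$ it follows from Step 1 and \eqref{eq:nondeg}. It remains to consider $x_0\in\Sigma$ with $d(x_0)>\ell$.

Let $\zeta\in C_0^\infty$ be equal to $1$ near $\Sigma$, and put $f=h_0+\zeta(V-c_0)$. Since $V\in C^4$, we have $\mu_0-Lf\in C^2$. For $x$ in the interior of $\Sigma$,
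\[
Lf(x)=-\int_{\bR^n\setminus\Sigma}f(y)K(x-y)\,dy,\qquad|f(y)|\le C|x-y|^{1+s}.
\]
Differentiating the kernel, we get $|D^j\mu_0|\le Cd^{\sigma-j}$ for $j=1,2$. Hence $|D^2\log\mu_0|\le Cd^{-2}$ in the interior of $\Sigma$.

Let $r=d(x_0)/4$, and let $0\le\eta\le1$ be a cutoff function supported in $B_{3r}(x_0)$ and equal to $1$ in $B_{2r}(x_0)$. By Step 1, $v=\eta\log(\mu_0/\mu_\ep)$ is bounded. The function $w/\ep-v$ equals $-\log\mu_0$ in $B_{2r}(x_0)$, and it is within a constant of $-\sigma\log d_\ep$ everywhere. By \eqref{eq:tail}, $|L(w/\ep-v)|\le Cr^{-2s}$ in $B_r(x_0)$. Applying Lemma \ref{lem:touch} to $v$, we obtain
\[
\frac{\mu_\ep}{\mu_0}(x_0)\le\frac{\mu_\ep}{\mu_0}(x_*)=1+\frac{Lw(x_*)}{\mu_0(x_*)}\le1+C\ep r^{-1-s}.
\]
In the same way, the point $x^*$ gives $\mu_\ep(x_0)/\mu_0(x_0)\ge1-C\ep r^{-1-s}$. Multiplying by $\mu_0(x_0)\le Cr^\sigma$ completes the proof.
\end{proof}

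\end{document}
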